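# Maximin Share Allocation with Interval Scheduling Constraints: One Half in Polynomial Time, and Tight Bounds for Many Machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fair allocation of jobs with release times, deadlines and processing times to machines owned by agents with different utilities. We give a deterministic polynomial-time algorithm that guarantees every agent $1/2-\epsilon$ of her maximin share (MMS), without any valuation oracle. The best earlier polynomial-time ratio was $2/7$. When the machines are many, we prove that every agent can receive $1-\epsilon$ of her MMS minus the utility of one job. Losing one job is unavoidable for every $m\ge2$ machines, so no ratio above $2/3$ can be guaranteed.

## 1 Introduction

Consider an agency that distributes bookings among its interpreters. A booking may be a two-hour meeting that can be held at any time on Monday morning. The interpreters value the bookings differently, and none of them can attend two meetings at once. The agency wants an assignment that is fair and that it can actually compute.

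Li, Li and Zhang [LLZ21] introduced this model as the *fair interval scheduling problem* (FISP). They measured fairness by the *maximin share* [Bud11], the utility an agent can secure by forming one bundle per agent and keeping the worst. They proved that a $1/3$-MMS schedule always exists and gave a polynomial-time algorithm with stated ratio $0.24-\epsilon$. Hummel [Hum25] improved the existential ratio to $m/(2m-1)$ for $m$ agents, and the polynomial-time ratio to $2/7$.

Two obstacles separate these polynomial-time ratios from $1/2$. First, evaluating a bundle is the NP-hard weighted throughput maximization problem, so earlier algorithms pay for an approximate oracle. Second, a bundle built greedily may overshoot its target by almost a whole job, which is why Hummel's algorithm gives $2/5$ even with exact oracles. We remove both losses.

### 1.1 Main Results

**Polynomial time.** We use a single-machine algorithm through its dual prices, not as a black box. Its error is then paid once for all the bundles of an MMS partition, not once per bundle. We use these prices to extract bundles with almost no overshoot. When no more can be found, a counting argument shows that enough bundles of constantly many jobs remain, and we pack these by rounding a linear program.

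**Main Result 1.** For every constant $\epsilon>0$, a $(1/2-\epsilon)$-MMS schedule of any FISP instance can be computed in deterministic polynomial time.

A ratio above $1/2$, for any fixed number of machines, would improve the best published approximation for weighted throughput maximization on one machine (Remark 1).

**Many machines.** We next ask how far existence goes beyond $1/2$.

**Main Result 2.** For every $\epsilon>0$ and all sufficiently large $m$, some schedule gives every agent $1-\epsilon$ of her MMS minus her largest utility for one job. For all $m\ge2$ and $k\ge3$, there is an instance with $0/1$ utilities in which every MMS is $k$ and every schedule gives some agent at most $k-1$.

Thus, if no job is worth more than $1/k$ of an agent's MMS, the optimal ratio tends to exactly $1-1/k$ as $m$ grows. For two agents and arbitrary jobs, the optimal ratio is exactly $2/3$.

**Main Result 3.** For every $\gamma>0$ there is $\delta>0$ such that, for every $m$, a $(1/2+\delta)$-MMS schedule exists unless some job is worth between $1/2-\gamma$ and $1/2+\gamma$ of some agent's MMS.

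We do not determine the optimal existential ratio for unrestricted instances. It lies between $m/(2m-1)$ and $2/3$.

### 1.2 Related Works

FISP is a special case of fair division in hereditary set systems [LV21, Hum25]. Hummel proved an upper bound of $2/3$ for general hereditary systems, and Main Result 2 shows that scheduling constraints already force it. For the larger class of XOS valuations, a $5/16$ guarantee is known [LS26]. For unconstrained additive utilities and many agents, $(1-\epsilon)$-MMS allocations exist [LLT+26] (see also [FG26]). Our upper bound rules this out for FISP.

The best published ratio for weighted throughput maximization on one machine is $1/2-\epsilon$ [BD00, BBFNS01]. The ratio $0.644$ of [ILM20], from which [LLZ21] derive $0.24$, concerns unit weights, as do its recent improvements [AGTW26, CKK+26].

We borrow the following tools.

- The lone-divider procedure is from [AS22], in the form used by [Hum25].
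- The stack procedure is from [BD00, BBFNS01].
- The search over thresholds follows [BK20, LLZ21].
- Lemma 6 adapts linear grouping [FL81]. Matching jobs to time intervals also appears in [AGTW26].
- Lemma 8 uses a suffix swap like the one in [BSV26].
- Random rounding on many machines appears in [ILM20], and Lemma 10 is a nibble argument in the style of [Röd85].

## 2 Preliminaries

### 2.1 Fair Interval Scheduling Problem

An instance has a set $J$ of $n$ jobs and $m$ agents $a_1,\dots,a_m$, each owning one machine. Time slots are positive integers. Job $j$ has an integer release time $r_j$, deadline $d_j$ and processing time $p_j$, with $1\le p_j\le d_j-r_j+1$. A *placement* of $j$ is a set of $p_j$ consecutive slots in its window $[r_j,d_j]$. A job with only one placement is *rigid*.

A set of jobs is *feasible* if its jobs have pairwise disjoint placements. We always keep such placements together with a feasible set. A *schedule* gives the agents pairwise disjoint feasible sets $X_1,\dots,X_m$, and jobs may remain unassigned.

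Agent $a_i$ has utility $u_i(j)\ge0$ for job $j$. For algorithmic purposes, all inputs are integers written in binary. The *weight* of a set $S$ is $w_i(S)=\sum_{j\in S}u_i(j)$, and it equals her utility when $S$ is feasible. We omit the index when one agent is under discussion, and we write $x^+=\max\{x,0\}$.

### 2.2 Solution Concepts

The maximin share $\mathsf{MMS}_i$ is the largest $v$ such that $J$ contains $m$ disjoint feasible sets of $w_i$-weight at least $v$.

**Definition 1 ($\alpha$-MMS Schedule).** A schedule is $\alpha$-MMS if $w_i(X_i)\ge\alpha\cdot\mathsf{MMS}_i$ for all $i$.

A *fractional packing* of a family of job sets gives the sets nonnegative masses, so that the sets containing any one job have total mass at most $1$. Its *value* is the sum of all masses.

## 3 Approximately MMS Scheduling

We begin with the existential benchmark for our algorithm.

**Observation 1 ([Hum25]).** Every FISP instance with $m$ agents has an $m/(2m-1)$-MMS schedule.

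### 3.1 Algorithmic Framework

#### 3.1.1 Lone-Divider Procedure

Each agent has a threshold $\theta_i>0$ and *accepts* the feasible sets of weight at least $\theta_i$.

> **Algorithm 1. Lone Divider.** While $k\ge1$ agents remain:
> 1. Choose a remaining agent as the divider. She supplies $k$ disjoint sets of unassigned jobs that she accepts. If she does not, stop with failure.
> 2. Find a nonempty matching of remaining agents to sets they accept, such that no unmatched agent accepts a matched set.
> 3. Assign the matched sets and remove the matched agents.

**Lemma 1 ([AS22]).** The matching in Step 2 exists and can be found in polynomial time.

*Proof.* Take a maximum matching. Let $Z$ consist of the unmatched agents and the agents reachable from them by alternating paths. Every set accepted by an agent in $Z$ is matched to an agent in $Z$. Delete the pairs whose agent is in $Z$.

If $Z\ne\emptyset$, some set was unmatched. The divider accepts that set, so she is not in $Z$ and her pair remains. ∎

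Hence, for every remaining agent $a_i$, each set assigned so far has $w_i$-weight below $\theta_i$. The following condition describes what a divider has left, after her weights are scaled so that her target share is $1$.

**Definition 2 (Rich Set).** A job set $J'$ is *$k$-rich* if, for some $M$, it contains disjoint feasible sets $Q_1,\dots,Q_M$ with
$$\sum_{l=1}^M\bigl(1-w(Q_l)\bigr)^+\le\frac{M-k}{2}.$$

This inequality forces $M\ge k$.

**Lemma 2.** Let $J'$ be $k$-rich with $k\ge1$. If $C$ is a single job or $w(C)\le1/2$, then $J'\setminus C$ is $(k-1)$-rich.

*Proof.* For a single job, discard the set $Q_l$ containing it, or any $Q_l$ if none does. Then $M-k$ is unchanged and the left side does not increase. If $w(C)\le1/2$, remove $C$ from all the $Q_l$. The left side increases by at most $1/2$, and the right side increases by exactly $1/2$. ∎

Our goal is to compute, inside any $k$-rich set, $k$ disjoint feasible sets of weight almost $1/2$. For the rest of Section 3, fix a rational constant $0<\epsilon\le1/8$ and put $\alpha=1/2-\epsilon$.

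#### 3.1.2 Filling Procedure

A feasible set is *tight* if its weight lies in $[\alpha,1/2]$. By Lemma 2, it is always safe to take a tight set. We search for one with the following procedure, where $\eta=\epsilon/8$.

> **Algorithm 2. Stack Procedure** on a job set $S$.
> 1. Set $z(j)=0$ for all jobs and $y(t)=0$ for all slots. Write $y(I)=\sum_{t\in I}y(t)$.
> 2. While some $j\in S$ has a placement $I$ with $z(j)+y(I)<(1-\eta)w(j)$, choose such a pair with the earliest last slot $e$. Put $\rho=w(j)-z(j)-y(I)$, create the *record* $(j,I,\rho)$, and add $\rho$ to both $z(j)$ and $y(e)$.

A job is recorded at most $1/\eta$ times. The earliest eligible placement of $j$ starts at $r_j$ or directly after a slot with $y>0$. So the procedure runs in polynomial time. For a set $U$ of records, let $\rho(U)$ be the sum of their $\rho$-values.

**Lemma 3.** When Algorithm 2 stops, the following hold.

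(a) Every placement $I$ of every $j\in S$ satisfies $z(j)+y(I)\ge(1-\eta)w(j)$.

(b) From any set $U$ of records, we can compute a feasible set of weight at least $\rho(U)$ that uses only jobs and placements recorded in $U$.

(c) The records containing any given slot have total $\rho$-value at most $\max_{j\in S}w(j)$.

*Proof.* Part (a) is the stopping rule.

For (b), note that $y$ and $z$ only increase, so records are created in nondecreasing order of last slot. Scan $U$ in reverse order, and keep a record if it shares neither its job nor a slot with a record already kept. Each rejected record conflicts with a kept record $(j,I,\rho)$ that was created later. It therefore has job $j$ or has its last slot in $I$. In both cases its value was included in $z(j)+y(I)$ when $(j,I,\rho)$ was created, and at that moment $w(j)=\rho+z(j)+y(I)$. Summing over the kept records proves (b).

For (c), apply (b) to the records containing the slot. At most one of them is kept. ∎

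Put $L=\lceil16/\epsilon\rceil$ and $\tau_s=\epsilon2^{-s}$ for $s=1,\dots,L$. Call a job *big* if its weight exceeds $\tau=\tau_L$. For each $s$, run Algorithm 2 on the jobs of $J'$ with weight at most $\tau_s$. Denote the resulting prices by $y_s$ and $z_s$.

An *$s$-frame* is a possibly empty feasible set $F\subseteq J'$, with its placements, such that $w(F)<\alpha$ and all its jobs weigh more than $\tau_s$. Let $U_s(F)$ be the set of records of run $s$ that avoid the placements of $F$. The frame is *completable* if
$$w(F)+\rho(U_s(F))\ge\alpha.$$
In that case Lemma 3(b) supplies jobs of weight at most $\epsilon$ that fit together with $F$. Adding them one at a time until the weight reaches $\alpha$ gives a tight set.

If a completable frame exists, we can find one in polynomial time. Take its jobs from left to right. Move each one left until it starts at its release time, directly after the preceding job of the frame, or directly after the last slot of a record. No move makes the frame meet a new record. A frame has at most $1/\tau$ jobs, so only polynomially many frames of this form need to be tested.

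The next lemma shows what a failed search implies. Its point is that one function $z$ serves all sets $Q$.

**Lemma 4.** Suppose no frame is completable. Then there is $z:J'\to\mathbb R_{\ge0}$ with $z(J')<\alpha$ such that
$$w(Q)\le\alpha+\epsilon/2+z(Q)$$
for every feasible $Q\subseteq J'$ with $w(Q)\le2$ whose big jobs have total weight below $\alpha$.

*Proof.* Let $z$ be the average of $z_1,\dots,z_L$. The empty frame is not completable, so $z_s(J')=\rho(U_s(\emptyset))<\alpha$ for every $s$.

Fix $Q$, and let $I_j$ be the placement of $j$ in $Q$. The set $F_s=\{j\in Q:w(j)>\tau_s\}$ is an $s$-frame. By Lemma 3(a),
$$(1-\eta)\,w(Q\setminus F_s)\le z_s(Q)+\sum_{j\in Q\setminus F_s}y_s(I_j).$$

The last sum counts the records that end in a placement of $Q\setminus F_s$. If such a record is not in $U_s(F_s)$, it meets a placement of $F_s$ without ending there, so it contains the last slot of that placement. By Lemma 3(c), the sum is at most $\rho(U_s(F_s))+\tau_s|F_s|$. Since $F_s$ is not completable and $\eta w(Q)\le\epsilon/4$,
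$$w(Q)\le\alpha+\epsilon/4+z_s(Q)+\tau_s|F_s|.$$

The thresholds below $w(j)$ sum to at most $2w(j)$, so $\sum_s\tau_s|F_s|\le2w(Q)\le4$. Average over $s$ and use $4/L\le\epsilon/4$. ∎

#### 3.1.3 Packing Procedure

Let $\mathcal B$ be the family of feasible subsets of $J'$ that consist of big jobs and have weight in $[\alpha,2]$. Each member has at most $K=\lceil2/\tau\rceil$ jobs. Hence $\mathcal B$ can be listed in polynomial time, testing feasibility by trying all orders.

**Lemma 5.** Suppose $J'$ is $k$-rich, every job of $J'$ weighs less than $\alpha$, and no frame is completable. Then $\mathcal B$ has $k$ disjoint members. It also has a fractional packing of value at least $(1+\epsilon)k-1$.

*Proof.* Take $Q_1,\dots,Q_M$ from Definition 2. By deleting surplus jobs, we may assume $w(Q_l)\le2$. Let $B_l$ be the set of big jobs in $Q_l$, and take $z$ from Lemma 4. We distinguish three types.

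*Type 0: $w(B_l)<\alpha$.* Lemma 4 gives $1-w(Q_l)\ge(1+\epsilon)/2-z(Q_l)$.

*Type 1: $w(B_l)\ge\alpha$, but $B_l$ splits into two sets of weight below $\alpha$.* Remove one of the two from $Q_l$ and apply Lemma 4 to the rest. This gives $w(Q_l)\le2\alpha+\epsilon/2+z(Q_l)$, that is, $1-w(Q_l)\ge3\epsilon/2-z(Q_l)$.

*Type 2: all other cases.* Order $B_l$. Let $X$ be the longest prefix of weight below $\alpha$, let $j$ be the next job, and let $Y$ be the rest. Then $X\cup\{j\}\in\mathcal B$. Both $X$ and $\{j\}$ weigh less than $\alpha$, so their complements $\{j\}\cup Y$ and $X\cup Y$ also belong to $\mathcal B$. Giving mass $1/2$ to each of these three sets packs $B_l$ with value $3/2$.

Let $m_0,m_1,m_2$ count the three types. The $Q_l$ are disjoint and $z(J')<1/2$, so richness gives
$$M-k+1>(1+\epsilon)m_0+3\epsilon m_1.$$
Since $M=m_0+m_1+m_2$, this becomes
$$m_1+m_2>k-1+\epsilon m_0+3\epsilon m_1.$$
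Thus the integer $m_1+m_2$ is at least $k$, and the sets $B_l$ of types 1 and 2 prove the first claim. The fractional packing has value
$$m_1+\tfrac32m_2>k-1+\epsilon M\ge(1+\epsilon)k-1.\qquad∎$$

To round this packing, we cut feasible sets apart and relink them along the time line. The next lemma is stated in enough generality to be used again in Section 4.

A *chain* is a sequence of *pieces* that occupy disjoint intervals of slots, from left to right. Each piece has a positive integer *score*.

**Lemma 6 (Relinking).** For every integer $H\ge1$ and every $0<\delta<1$, there is a constant $D$ with the following property. Consider finitely many chains of total score at least $H$ each, with positive masses summing to $N$. After splitting some chains into copies of the same total mass and discarding some pieces, we can sort the pieces into at most $D$ classes such that:

(a) Class $c$ has an interval $W_c$ and an integer $h_c\ge1$. Its pieces lie in $W_c$, have score at least $h_c$, and belong to different chains.

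(b) Let $f_c$ be the total mass of class $c$. Call a list of classes a *route* if their intervals are pairwise disjoint and their numbers $h_c$ sum to $H$. For any $q>0$ and integers $n_c\ge0$, there are at least
$$q\bigl((1-\delta)N-H\bigr)-\sum_c(qf_c-n_c)^+$$
routes, repetitions allowed, that together use each class $c$ at most $n_c$ times.

The classes and routes can be computed in polynomial time. If all masses equal $1$, no chain is split.

*Proof.* Truncate each chain and lower the score of its last piece so that its total score is exactly $H$. Put $\Delta=\lceil\delta N/H\rceil$.

For each level $\ell\in\{1,\dots,H-1\}$, consider the chains that have a prefix of score exactly $\ell$. Sort them by the last slot of this prefix. Divide them in this order into groups $1,2,\dots$ of mass $\Delta$, where the last group may be lighter, and split chains at group boundaries when necessary. Let $t(\ell,a)$ be the latest such slot in group $a$, and put $t(\ell,0)=0$.

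Build a network with a node $(\ell,a)$ at time $t(\ell,a)$ for each of these pairs, including $a=0$. Add a source at level $0$ and time $0$, and a sink at level $H$ and time $\infty$. Suppose a piece takes its chain from level $\ell$, where the chain is in group $a$, to level $\ell'$, where it is in group $a'$. Assign this piece to the arc
$$(\ell,a-1)\longrightarrow(\ell',a'),$$
using the source if $\ell=0$ and the sink if $\ell'=H$.

The classes are the arcs that receive a piece. Set $h_c=\ell'-\ell$, and let $W_c$ consist of the slots after the time of the tail and up to the time of the head. Then (a) holds, and every source–sink path is a route. There are at most $2+H(H/\delta+2)$ nodes, which bounds the number of classes by a constant $D$.

Regard $f_c$ as an amount sent along arc $c$. For $a\ge1$, node $(\ell,a)$ receives the mass of group $a$ and sends out the mass of group $a+1$, which is no larger. Node $(\ell,0)$ sends out at most $\Delta$. The sink receives $N$. Hence the arcs entering any node set that contains the sink but not the source carry at least
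$$N-H\Delta\ge(1-\delta)N-H.$$
With capacities $n_c$, every cut therefore has at least the capacity claimed in (b). An integral maximum flow gives the routes. ∎

**Lemma 7 (Rounding).** For every $K$ and every $0<\delta<1$, there is a constant $C$ with the following property. Suppose we are given a fractional packing of value $N$ of feasible sets, each having at most $K$ jobs and weight at least $v>0$. Then we can compute in polynomial time at least $(1-\delta)N-C$ disjoint feasible sets of weight at least $(1-\delta)v$.

*Proof.* Give job $j$ the score $\lfloor Kw(j)/(\delta v)\rfloor$ and delete the jobs of score zero. Each set becomes a chain of total score at least $H=\lceil K/\delta-K\rceil$. Apply Lemma 6.

Join a job to class $c$ if it has a placement in $W_c$ and score at least $h_c$. The packing is a fractional assignment in this bipartite graph that gives $f_c$ to each class and uses each job at most once. By integrality of bipartite flows, we can give $n_c=\lfloor f_c\rfloor$ jobs to every class $c$, using no job twice.

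Lemma 6(b) with $q=1$ now yields at least $(1-\delta)N-H-D$ routes. Fill them with the assigned jobs. Each resulting set is feasible and weighs at least $H\delta v/K\ge(1-\delta)v$. ∎

### 3.2 Polynomial-time Implementation

Take $C$ from Lemma 7 with $K=\lceil2/\tau\rceil$ and $\delta=\epsilon/4$. Put $k_0=\max\{2,8C\}/\epsilon$.

> **Algorithm 3. Filling-Packing,** on input $(J',w,k)$.
> 1. While $k>0$ and $J'$ has a job of weight at least $\alpha$ or a completable frame, output that job alone or the resulting tight set. Delete it from $J'$ and decrease $k$ by one.
> 2. If $0<k\le k_0$, search exhaustively for $k$ disjoint members of $\mathcal B$ and output them. Fail if there are none.
> 3. If $k>k_0$, compute a maximum fractional packing of $\mathcal B$ by linear programming. Fail if its value is below $(1+\epsilon/2)k$. Otherwise round it by Lemma 7 and output $k$ of the resulting sets.

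The algorithm runs in polynomial time. Step 3 obtains enough sets because
$$(1-\epsilon/4)(1+\epsilon/2)k-C\ge(1+\epsilon/8)k-C\ge k.$$
Every output set weighs at least $(1-\epsilon/4)\alpha\ge1/2-2\epsilon$.

Moreover, **Algorithm 3 never fails when its input is $k$-rich.** Step 1 preserves richness by Lemma 2. Lemma 5 then applies to Steps 2 and 3, since $(1+\epsilon)k-1\ge(1+\epsilon/2)k$ for $k>k_0$.

**Theorem 1.** For every constant $\epsilon>0$, a $(1/2-\epsilon)$-MMS schedule of any FISP instance can be computed in deterministic polynomial time.

*Proof.* We obtain the ratio $1/2-3\epsilon$, which suffices after rescaling $\epsilon$.

An agent has MMS zero exactly when fewer than $m$ jobs have positive utility for her. Give such agents nothing. The other $m'\le m$ agents have $\mathsf{MMS}_i\ge1$.

Start with the guesses $\gamma_i=w_i(J)$. Run Algorithm 1 on these $m'$ agents with thresholds $\theta_i=(1/2-2\epsilon)\gamma_i$. Each divider $a_i$ uses Algorithm 3 with weights $u_i/\gamma_i$. If she fails, replace $\gamma_i$ by $(1-\epsilon)\gamma_i$ and restart.

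Suppose $\gamma_i\le\mathsf{MMS}_i$. Then $J$ is $m'$-rich for the weights $u_i/\gamma_i$. If $a_i$ divides when $k$ agents remain, each of the $m'-k$ assigned sets has scaled weight below $1/2$ for her. By Lemma 2 the unassigned jobs form a $k$-rich set, so she does not fail.

A guess is therefore decreased only when it exceeds the agent's MMS, and $\gamma_i\ge(1-\epsilon)\mathsf{MMS}_i$ holds throughout. There are at most $\sum_i(1+\epsilon^{-1}\ln w_i(J))$ restarts. In the final run, each agent receives at least
$$(1/2-2\epsilon)(1-\epsilon)\,\mathsf{MMS}_i\ge(1/2-3\epsilon)\,\mathsf{MMS}_i.\qquad∎$$

The exponent of the running time is $2^{O(1/\epsilon)}$. In this respect the algorithm is slower than that of [LLZ21], which is polynomial in $1/\epsilon$.

**Remark 1.** For any fixed $m$, a polynomial-time $\beta$-MMS algorithm gives a $\beta$-approximation for weighted throughput maximization on one machine. Give all agents the weights of the throughput instance, and add $m-1$ rigid jobs of very large utility that occupy the whole horizon. Every MMS then equals the optimal throughput, and some agent receives none of the added jobs.

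## 4 Approximately MMS Scheduling with Many Machines

### 4.1 An Impossibility Result

**Theorem 2.** For all $m\ge2$ and $k\ge3$, there is a FISP instance with utilities in $\{0,1\}$ in which every MMS equals $k$, but every schedule gives some agent at most $k-1$.

*Proof.* First let $k=3$. There are $2m$ *common* jobs, each with processing time $2$ and utility $1$ for everyone.

- The $m$ *left* jobs are a job $x$ with window $[1,2]$ and $m-1$ jobs with window $[2,5]$.
- The $m$ *right* jobs are a job $x'$ with window $[7,9]$ and $m-1$ jobs with window $[7,10]$.

There are also rigid *blockers*. Each has utility $1$ for the agents listed below and $0$ for the others.

| Interval | Copies | Valued by | Pairs of common jobs that fit with it |
|---|---|---|---|
| $[6,10]$ | $\lfloor m/2\rfloor$ | $a_1$ | two left jobs |
| $[1,6]$ | $\lfloor m/2\rfloor$ | $a_1$ | two right jobs |
| $[3,8]$ | $m\bmod2$ | $a_1$ | $x$ and a right job other than $x'$ |
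| $[4,8]$ | $m-1$ | $a_2,\dots,a_m$ | a left job and a right job other than $x'$ |
| $[3,7]$ | $1$ | $a_2,\dots,a_m$ | $x$ and a right job |

Every agent values exactly $3m$ jobs, and the table shows that she can partition them into $m$ feasible triples. So every MMS is $3$.

Suppose every agent receives utility at least $3$. All blockers contain slot $6$, so everyone needs at least two common jobs. Hence everyone has exactly two common jobs and one blocker that she values.

Agents $a_2,\dots,a_m$ each take one left job and one right job, so $a_1$ does too. She must then hold the blocker $[3,8]$, the job $x$, and a right job other than $x'$. The agent holding $x'$ must use the blocker $[3,7]$ and therefore also needs $x$. This is a contradiction.

For $k>3$, add $k-3$ new slots. In each, put $m$ rigid unit jobs of utility $1$ for everyone. Every MMS increases by $k-3$, and no agent gains more than $k-3$. ∎

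### 4.2 Random Subsets of Jobs

We first show that a random $q$-fraction of the jobs retains almost a $q$-fraction of an agent's bundles, at almost their full weight. This needs a way to balance feasible sets of small jobs.

**Lemma 8.** Consider $k$ disjoint feasible sets placed in an interval $W$. Suppose each job weighs at most $\tau$ and the sets have average weight at least $\theta+2\tau$. Then their union contains $k$ disjoint feasible sets, placed in $W$, of weight at least $\theta$ each.

*Proof.* If some set $B$ weighs less than $\theta$, choose a set $B'$ of weight at least $\theta+2\tau$. Let $S_t$ consist of the jobs of $B'$ that end by slot $t$ and the jobs of $B$ that start after $t$. Take the first $t$ with $w(S_t)\ge\theta$. A job of $B'$ ends at $t$, and $w(S_t)<\theta+\tau$.

At most one job of $B$ covers both $t$ and $t+1$. After deleting it, the rest of $B\cup B'$ outside $S_t$ is feasible. Setting $S_t$ aside thus leaves $k-1$ sets of average weight at least $\theta+2\tau$, and we conclude by induction. ∎

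**Lemma 9 (Thinning).** For every $0<\delta<1$, there are $N_0(\delta)$ and $\kappa(\delta)>0$ with the following property. Suppose there are $N\ge N_0$ disjoint feasible sets of weight at least $v>0$. Let $R$ be a random set of jobs such that, for all distinct jobs $j,j'$ in these sets,
$$\Pr[j\in R]=q\ge\delta,\qquad\Pr[j,j'\in R]\le q^2+\kappa.$$
Then, with probability at least $1-\delta$, the set $R$ contains at least $(1-\delta)qN$ disjoint feasible sets of weight at least $(1-\delta)v$.

*Proof.* Normalize $v=1$ and lower the weights so that every set weighs exactly $1$. Put $\eta=\delta/12$.

*Forming chains.* Consider the thresholds $\eta2^{-s}$ for $1\le s\le\lceil2/\eta^2\rceil$. By the averaging argument of Lemma 4, one such threshold $\tau$ is exceeded by at most $\eta^2N/\tau$ jobs. Discard the sets containing more than $\eta/\tau$ of these jobs. At most $\eta N$ sets are discarded.

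Cut each remaining set into *singles*, which are jobs of weight above $\tau$, and *runs*, which are maximal sequences of the other jobs. There are at most $3\eta/\tau$ such pieces per set. Give a piece $P$ the score $\lfloor w(P)/\tau\rfloor-2$, and delete it if this is not positive. Each chain has total score at least $H=\lceil(1-9\eta)/\tau\rceil$.

Apply Lemma 6 with unit masses and parameter $\eta$. Since $\tau$ has finitely many possible values, $H$ and $D$ are bounded in terms of $\delta$. Put
$$\xi=\frac{\eta^2\delta}{5D},\qquad\pi=\frac{1/N+\kappa}{\xi^2},$$
and assume $\xi N\ge1$. If coefficients $c_j\in[0,1]$ sum to at most $N$, then $\sum_{j\in R}c_j$ has variance at most $N+\kappa N^2$. By Chebyshev's inequality, it deviates from its mean by more than $\xi N$ with probability at most $\pi$.

*Filling one class.* Let class $c$ have $f'$ singles and $f''$ runs, so that $f'+f''=f_c\le N$. Except with probability $\pi$, at least $qf'-\xi N$ singles lie in $R$. Each weighs at least $h_c\tau$.

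If $qf''<4\xi N/\eta$, ignore the runs. Otherwise, lower the weights in each run so that it weighs exactly $b=(h_c+2)\tau$. Except with probability $\pi$, the jobs of these runs that lie in $R$ weigh at least $(qf''-\xi N)b$.

Put $k=\lceil qf''+\xi N\rceil$. Call a job of these runs *crowded* if its first slot is covered by more than $k$ jobs of these runs that lie in $R$. Each job is crowded with probability at most $\pi$. By Markov's inequality, the crowded jobs weigh at most $\xi Nb$, except with probability $\pi/\xi$.

The uncrowded jobs in $R$ cover every slot at most $k$ times, because all jobs covering a slot also cover the first slot of the latest-starting one. So they split into $k$ feasible sets in $W_c$, of average weight at least
$$\frac{qf''-2\xi N}{qf''+2\xi N}\,b\ge(1-\eta)b.$$
Lemma 8 turns them into $k\ge qf''$ sets of weight at least $(1-\eta)b-2\tau\ge(1-3\eta)h_c\tau$.

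*Relinking.* The total failure probability is at most $D(2\pi+\pi/\xi)$, which is below $\delta$ for large $N_0$ and small $\kappa$. If nothing fails, each class has $n_c\ge qf_c-5\xi N/\eta$ feasible subsets of $R$, placed in $W_c$, of weight at least $(1-3\eta)h_c\tau$. All these sets are disjoint.

For $N\ge H/\eta$, Lemma 6(b) gives at least
$$q\bigl((1-\eta)^2N-H\bigr)-\eta\delta N\ge(1-4\eta)qN$$
routes. Each yields a feasible set of weight at least $(1-3\eta)(1-9\eta)\ge1-\delta$. ∎

### 4.3 Scheduling with Spare Bundles

Call an instance *$(N,\gamma)$-spare* if it has at most $(1-\gamma)N$ agents and each of them has $N$ disjoint feasible sets of weight at least $1$. In this subsection, $o(\cdot)$ refers to $N\to\infty$ with the other parameters fixed. All such terms are uniform over agents and instances.

**Lemma 10.** Fix $\gamma,\epsilon,\beta\in(0,1)$. For large $N$, every $(N,\gamma)$-spare instance has a schedule in which all but $\beta N$ agents receive weight at least $1-\epsilon$.

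*Proof.* Put $\theta=\beta\epsilon/5$. We process waiting agents in batches of size $\lfloor\theta\gamma N/2\rfloor$, where the last batch may be smaller. The number of rounds is bounded independently of $N$.

We maintain a pool of jobs in which each waiting agent has $N'\le N$ disjoint feasible sets of weight $1-o(1)$. Here $N'$ exceeds the number of waiting agents by at least $\gamma N-o(N)$. In particular, $N'\ge\gamma N/2$.

*Serving a batch.* Choose $\delta=o(1)$ with $N_0(\delta)\le\gamma N/2$, and let the batch have $b\le\theta N'$ agents. Each of them independently keeps every job of her sets with probability $\delta$. By Lemma 9, with probability at least $1-\delta$ her kept jobs contain $\lceil(1-\delta)\delta N'\rceil$ disjoint feasible sets of weight $1-o(1)$. In that case she picks one of them, $S_i$, uniformly at random. Otherwise $S_i=\emptyset$. For distinct jobs $j,j'$,
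$$x_{ij}:=\Pr[j\in S_i]\le\frac1{(1-\delta)N'},\qquad x_{ijj'}:=\Pr[j,j'\in S_i]\le\frac{\delta}{(1-\delta)N'}.$$

Put $\lambda=b/((1-\delta)N')\le2\theta$. Agent $a_i$ receives the jobs of $S_i$ that nobody else picked. Given $S_i$, she loses at most a $\lambda$-fraction of its weight in expectation. By Markov's inequality, she receives at least $1-\epsilon$ except with probability $4\theta/\epsilon+o(1)$.

*Updating the pool.* Job $j$ is unpicked with probability $s_j=\prod_i(1-x_{ij})\ge q$, where $q=1-\lambda\ge3/5$. Put each unpicked job of the pool into the new pool $R$ independently with probability $q/s_j$. Then $\Pr[j\in R]=q$. Two distinct jobs are both unpicked with probability at most
$$\prod_i\bigl((1-x_{ij})(1-x_{ij'})+x_{ijj'}\bigr)\le s_js_{j'}+e^{\delta\lambda}-1.$$
Hence $\Pr[j,j'\in R]\le q^2+o(1)$.

Apply Lemma 9 with its parameter tending to zero sufficiently slowly. With probability $1-o(1)$, a given waiting agent outside the batch has
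$$(1-o(1))qN'=N'-b-o(N)$$
disjoint feasible sets of weight $1-o(1)$ in $R$. Abandon the agents for whom this fails, together with the unsatisfied agents of the batch. The invariant is restored.

The expected number abandoned in this round is at most $4\theta b/\epsilon+o(N)$. Fix an outcome that does not exceed this bound. Over all rounds, we abandon at most $4\theta N/\epsilon+o(N)\le\beta N$ agents. ∎

The lone-divider procedure lets us serve the abandoned agents too.

**Lemma 11.** Fix $\gamma,\epsilon\in(0,1/2]$. For large $N$, every $(N,\gamma)$-spare instance has a schedule in which every agent receives weight at least $1-\epsilon$.

*Proof.* Put each job into a *reserve* independently with probability $\gamma/2$.

Let $\delta=\min\{\gamma,\epsilon\}/2$, and divide each agent's $N$ sets into blocks of $N_0(\delta)$ sets, ignoring the remainder. By Lemma 9, each block, independently of her other blocks, yields at least $3\gamma N_0(\delta)/8$ disjoint feasible reserve sets of weight at least $1-\epsilon/2$, with probability at least $3/4$. By Chernoff's bound and a union bound, with probability $1-o(1)$ at least half of every agent's blocks succeed. Then *every* agent has at least $\gamma N/6$ such sets.

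By Lemma 9 and Markov's inequality, with probability $1-o(1)$ all but $o(N)$ agents also have $(1-\gamma/2-o(1))N$ disjoint feasible sets of weight $1-o(1)$ outside the reserve. Fix a reserve with both properties.

After rescaling weights, apply Lemma 10 to these agents outside the reserve, with parameters $\gamma/3$, $\epsilon/2$ and $\beta=\gamma\epsilon/20$. All agents except some $f\le\gamma\epsilon N/18$ of them receive weight at least $1-\epsilon$.

Run Algorithm 1 on these $f$ agents and the reserve, with thresholds $1-\epsilon$. For any divider, the reserve jobs already assigned weigh less than $f$ in total. So at most $2f/\epsilon$ of her reserve sets have lost more than $\epsilon/2$. At least $\gamma N/6-2f/\epsilon\ge f$ of them are still acceptable, and the procedure never fails. ∎

### 4.4 Main Existential Theorem

**Theorem 3.** For every $\epsilon>0$ there is $m_0(\epsilon)$ such that every FISP instance with $m\ge m_0(\epsilon)$ agents has a schedule with
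$$w_i(X_i)\ge(1-\epsilon)\,\mathsf{MMS}_i-\max_{j\in J}u_i(j)\qquad\text{for all }i.$$

*Proof.* We may assume $\epsilon\le1/2$, and it suffices to prove the bound with $3\epsilon$ in place of $\epsilon$. Ignore agents whose MMS is zero. For any other agent, normalize her MMS to $1$. Let $\mu$ be her largest utility for one job, and put $v=1-\max\{\epsilon,\mu\}$. Ignore her also if $v\le0$.

Take her $m$ MMS sets and lower the weights so that each weighs exactly $1$. Cut each set greedily from left to right into pieces, each being a single job or a sequence of consecutive jobs of weight at most $\epsilon$. Any two consecutive pieces together weigh more than $\epsilon$. After adding empty pieces, we may assume that every set has exactly $k=\lceil2/\epsilon\rceil+2$ pieces. Regard each nonempty piece as one rigid job occupying its time span.

Omitting any one piece leaves weight at least $v$. Give mass $1/(k-1)$ to each of the $mk$ sets obtained by such an omission. This is a fractional packing of value $mk/(k-1)$. For large $m$, Lemma 7 with $\delta=1/(4k)\le\epsilon$ turns it into
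$$N=\Bigl\lceil\Bigl(1+\frac1{2k}\Bigr)m\Bigr\rceil$$
disjoint feasible sets of weight at least $(1-\epsilon)v$.

Do this for every agent and divide her weights by her value of $(1-\epsilon)v$. The instance becomes $(N,1/(2k+1))$-spare. By Lemma 11, every agent can receive at least $(1-\epsilon)^2v\ge1-3\epsilon-\mu$. ∎

Theorems 2 and 3 together give a tight bound.

**Corollary 1.** Fix $k\ge3$, and consider the instances with $u_i(j)\le\mathsf{MMS}_i/k$ for all $i$ and $j$. The best MMS ratio that can be guaranteed on these instances tends to $1-1/k$ as $m\to\infty$.

We can also pass $1/2$ by a constant for all $m$ at once, unless some job is worth about half of an MMS.

**Corollary 2.** For every $0<\gamma<1/2$ there is $\delta>0$ with the following property. If no $u_i(j)$ lies strictly between $(1/2-\gamma)\mathsf{MMS}_i$ and $(1/2+\gamma)\mathsf{MMS}_i$, then a $(1/2+\delta)$-MMS schedule exists.

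*Proof.* While a remaining agent values a remaining job at $(1/2+\gamma)\mathsf{MMS}_i$ or more, assign it to her and remove both. Suppose $m'\ge1$ agents remain. Each still has $m'$ disjoint feasible sets of weight at least her original MMS. She values every remaining job at no more than $1/2-\gamma$ of that MMS.

If $m'\ge m_0(\gamma/2)$, Theorem 3 gives the ratio $1/2+\gamma/2$. Otherwise, Observation 1 gives a ratio of at least $1/2+1/(4m_0(\gamma/2))$. ∎

## 5 Conclusion and Future Directions

We raised the polynomial-time MMS guarantee for FISP from $2/7$ to $1/2-\epsilon$, and showed that with many machines the optimal loss is one job, up to an $\epsilon$ fraction of the MMS.

The main open question is whether a $2/3$-MMS schedule always exists, which would be optimal for every $m\ge2$. Corollary 1 confirms this asymptotically when no job is worth more than a third of an MMS. We have not been able to handle larger jobs, and by Corollary 2 only jobs worth about half of an MMS stand in the way of a constant above $1/2$. It would also be useful to make the running time in Theorem 1 polynomial in $1/\epsilon$, and to find an efficient version of Theorem 3.

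## References

[AGTW26] A. Armbruster, F. Grandoni, A. Tinguely, A. Wiese. Improved approximation algorithms for non-preemptive throughput maximization. arXiv:2603.29451, 2026.

[AS22] E. Aigner-Horev, E. Segal-Halevi. Envy-free matchings in bipartite graphs and their applications to fair division. *Information Sciences*, 2022.

[BBFNS01] A. Bar-Noy, R. Bar-Yehuda, A. Freund, J. Naor, B. Schieber. A unified approach to approximating resource allocation and scheduling. *Journal of the ACM*, 2001.

[BD00] P. Berman, B. DasGupta. Multi-phase algorithms for throughput maximization for real-time scheduling. *Journal of Combinatorial Optimization*, 2000.

[BK20] S. Barman, S. K. Krishnamurthy. Approximation algorithms for maximin fair division. *ACM Transactions on Economics and Computation*, 2020.

[BSV26] S. Borst, G. Shahkarami, R. Vaish. Fair division meets scheduling: approximately envy-free interval scheduling. arXiv:2608.15159, 2026.

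[Bud11] E. Budish. The combinatorial assignment problem: approximate competitive equilibrium from equal incomes. *Journal of Political Economy*, 2011.

[CKK+26] M. Cherniavskii, M. Koshelev, A. Kupavskii, S. Moiseev, F. Ozhegov, A. Shekhovtsov. A $(12/11+\varepsilon)$-approximation for nonpreemptive throughput maximization. arXiv:2611.24201, 2026.

[FG26] U. Feige, V. Grinberg. Approximate MMS allocations for large number of agents. arXiv:2611.33051, 2026.

[FL81] W. Fernandez de la Vega, G. S. Lueker. Bin packing can be solved within $1+\varepsilon$ in linear time. *Combinatorica*, 1981.

[Hum25] H. Hummel. Maximin shares in hereditary set systems. *ACM Transactions on Economics and Computation*, 2025. arXiv:2404.11582.

[ILM20] S. Im, S. Li, B. Moseley. Breaking $1-1/e$ barrier for nonpreemptive throughput maximization. *SIAM Journal on Discrete Mathematics*, 2020.

[LLT+26] Z. Lin, S. Liu, B. Tao, X. Wu, Y. Zhang. $(1-\varepsilon)$-MMS allocations. arXiv:2611.33052, 2026.

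[LLZ21] B. Li, M. Li, R. Zhang. Fair allocation with interval scheduling constraints. arXiv:2107.11648, 2021. Conference version: Fair scheduling for time-dependent resources, *NeurIPS*, 2021.

[LS26] B. Li, A. Sun. Toward constant-factor maximin share guarantees for subadditive valuations. arXiv:2611.05073, 2026.

[LV21] Z. Li, A. Vetta. The fair division of hereditary set systems. *ACM Transactions on Economics and Computation*, 2021.

[Röd85] V. Rödl. On a packing and covering problem. *European Journal of Combinatorics*, 1985.
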